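# The full Galois correspondence over differentially simple rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Picard–Vessiot ring over an iterative differentially simple ring, Maurischat matched the *normal* closed subgroup schemes of the Galois group with the intermediate Picard–Vessiot rings. He suggested that *all* closed subgroup schemes might correspond to schemes with simple structure sheaves. We prove this for separated schemes, over any simple base ring and in any characteristic. No flatness, finiteness, surjectivity or splitting condition is imposed on the intermediate schemes, and the result extends to non-affine Galois groups. We also prove a full correspondence stated in terms of rings alone, and a correspondence for simple extensions of finite type that are not Galois. The main tool is that every finitely generated algebra with a compatible iterative derivation over a simple ring is flat.

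## 1. Introduction

Fix $m\ge 1$ and write $t=(t_1,\dots,t_m)$. An *ID-ring* is a commutative ring $A$ with a homomorphism $\theta=\sum_{i\in\mathbb N^m}\theta^{(i)}t^i:A\to A[[t]]$ such that
$$\theta^{(0)}=\mathrm{id},\qquad \theta^{(i)}\theta^{(j)}=\tbinom{i+j}{i}\theta^{(i+j)}.$$
The setting of [M14] is $m=1$. For a $\mathbb Q$-algebra, $\theta$ amounts to $m$ commuting derivations. An ID-ring is *simple* if it is nonzero and its only ID-ideals are $0$ and the whole ring.

Throughout, $S$ is a simple ID-ring with fraction field $K$ and field of constants $C$. The ring $S$ need not be Noetherian, and $C$ is arbitrary.

### Previous results

Let $R/S$ be a Picard–Vessiot ring with Galois group scheme $G$.

* Maurischat [M14, Thm. 6.12] matched the normal closed subgroup schemes of $G$ with the intermediate Picard–Vessiot rings; see [M17] for a categorical version. On all subgroups, the map $H\mapsto R^H$ is not injective. Remark 6.13 of [M14] suggests that a full bijection might hold for schemes with simple structure sheaves.
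* Over a field, all closed subgroup schemes correspond to intermediate *fields* [Ta, M10]. For non-affine groups there are the field correspondences of Kolchin [Ko] and Moreno [Mo].
* André [An] classified the finitely generated differential subalgebras of $R$ by affine quasi-homogeneous varieties, for $C$ algebraically closed of characteristic zero. Nagy and Szamuely [NS] extended this to a Tannakian setting that includes positive characteristic. Only subgroups $H$ with $G/H$ quasi-affine occur there.
* The closest result I know is due to Noohi and Tomašić [NT]. Over a differential *field of characteristic zero*, they match the closed subgroups of a possibly non-affine Galois group with those quotients of the torsor that are *split, quasi-projective and fpqc*. Over more general differential schemes, they classify split polarised quasi-projective objects by actions of a Galois groupoid.

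### New results

An *ID-space* is an algebraic space with an iterative derivation (see §3). We call it *simple* if it is nonempty, connected and separated, and has an étale cover by spectra of simple rings. By Lemma 3.2, a separated ID-scheme is simple exactly when it is integral and $\mathcal O(U)$ is simple for every nonempty affine open $U$. A simple space $X$ has a function field $k(X)$. Structure morphisms to $\operatorname{Spec}S$ are always ID-morphisms.

Let $Z$ be a simple space of finite type over $S$, and put $E=k(Z)$. An *intermediate space* is **any** simple space $X$ over $S$ together with an ID-morphism $\pi:Z\to X$ over $S$. Isomorphisms of intermediate spaces must commute with $\pi$.

Let $G$ be a group scheme of finite type over $C$, with trivial iterative derivation. We say that $Z$ is *Galois with group $G$* if:

* $Z\to\operatorname{Spec}S$ is surjective, and $E$ has field of constants $C$;
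* $G$ acts on $Z$ on the right, over $S$, and $(z,g)\mapsto(z,zg)$ is an ID-isomorphism $Z\times_CG\to Z\times_SZ$.

The spectrum of a Picard–Vessiot ring is Galois [M14, 3.1, 5.4, 5.5, 6.1, 6.6].

**Theorem A (full Galois correspondence).** *Let $Z$ be Galois over $S$ with group $G$, which may be non-affine and non-reduced.*

1. *The map $H\mapsto Z/H$ is a bijection from all closed subgroup schemes of $G$ to the isomorphism classes of all intermediate spaces. Its inverse sends $(X,\pi)$ to the subgroup scheme $\operatorname{Gal}(Z/X)$ of elements fixing $\pi$. The fields $E^H:=k(Z/H)$ are the intermediate ID-fields of $E/K$, each occurring once.*
2. *For every simple space $W$ over $S$, restriction is a bijection*
$$\operatorname{Hom}^{\rm ID}_S(W,Z/H)\longrightarrow\operatorname{Hom}^{\rm ID}_K(E^H,k(W)).$$
3. *$Z/H$ is affine, quasi-affine, proper or smooth over $S$ if and only if $G/H$ has the same property over $C$. If $G$ is affine, every $Z/H$ is a quasi-projective $S$-scheme.*
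4. *$Z/H$ is Galois over $S$ if and only if $H$ is normal. In that case it is Galois with group $G/H$.*

Parts 1 and 3 answer Maurischat's question. Separatedness cannot be omitted (§8).

Constructing $Z/H$ is a matter of descent. The main point is that there are no other intermediate spaces. Every intermediate space $X$ is automatically of finite presentation over $S$, is covered faithfully flatly by $Z$, and is split by $Z$. Thus the splitting and flatness hypotheses of [NT] become conclusions, and the base can be any simple ring in any characteristic.

After localising at an arbitrary prime, the full correspondence can be stated with rings alone. Call a subring $T\subseteq B$ *inverse-closed* if $T\cap B^\times=T^\times$.

**Theorem B (ring form).** *Let $Z=\operatorname{Spec}R$ be Galois with affine group $G$; for example, let $R/S$ be a Picard–Vessiot ring.*

1. *For every prime $\mathfrak q$ of $R$, the map $H\mapsto R_{\mathfrak q}\cap E^H$ is an inclusion-reversing bijection from all closed subgroup schemes of $G$ to all inverse-closed ID-subrings $T$ of $R_{\mathfrak q}$ containing $S$. Each such $T$ is simple and is a localisation of a finitely presented $S$-algebra, and $R_{\mathfrak q}$ is faithfully flat over $T$.*
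2. *The map $H\mapsto R^H$ is a bijection from the closed subgroup schemes with $G/H$ affine to all simple ID-rings between $S$ and $R$.*

For $\mathfrak q=0$, part 1 is the classical field correspondence. Part 2 is closely related to the classifications in [An, NS]; it shows how far the unlocalised correspondence extends.

The next theorem needs no Galois group and allows new constants.

**Theorem C (correspondence without a Galois hypothesis).** *Let $Z$ be any simple space of finite type over $S$. The maps $\Gamma\mapsto Z/\Gamma$ and $X\mapsto k(X)$ are bijections between:*

* *closed ID-subspaces $\Gamma\subseteq Z\times_SZ$ that are equivalence relations;*
* *isomorphism classes of intermediate spaces $X$ with $Z\to X$ surjective;*
* *intermediate ID-fields of $E/K$.*

*The morphisms $Z\to Z/\Gamma\to\operatorname{Spec}S$ are flat and of finite presentation. For any intermediate space $X$, the morphism $Z\to X$ factors as $Z\to Z/\Gamma$ followed by an open immersion, where $\Gamma=Z\times_XZ$.*

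These three theorems rest on the following one. Finitely generated ID-*modules* over a simple ring are known to be projective [M14, Thm. 4.3], [An, Thm. 2.2.1]. We prove an analogue for *algebras*.

**Theorem D (automatic flatness).**

1. *Let $A\to B$ be a local homomorphism of local ID-rings. If $A$ is simple and $B$ is essentially of finite type over $A$, then $B$ is faithfully flat over $A$.*
2. *Every ID-morphism that is locally of finite type and has simple target is flat and locally of finite presentation.*

Several ideas are borrowed. The Taylor map is used as in [M14, Thm. 3.4], and derivations are treated as formal group actions as in [NT]. Recovering a subfield $L$ from $E\otimes_LE$ goes back to Sweedler [Sw] and underlies [Ta].

## 2. Results used from algebraic geometry

Besides standard flat descent and basic properties of algebraic spaces [St], we use four results.

**(F1)** [RG, I, Thm. 4.1.2]; [St, *More on Flatness*, "Flattening in the local case"]. Let $A\to B$ be a local homomorphism of local rings, with $A$ henselian and $B$ essentially of finite type over $A$. There is an ideal $I\subseteq A$ with the following property. A local homomorphism $A\to V$ of local rings kills $I$ if and only if $B\otimes_AV$ is flat over $V$ at every prime containing the images of $\mathfrak m_B$ and $\mathfrak m_V$.

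**(F2)** [RG, I, Cor. 3.4.7]; [St, Tag 053G]. A flat algebra of finite type over a domain is finitely presented.

**(F3)** (Artin; [St, Tag 04S6].) Let $\Gamma\rightrightarrows Z$ be an equivalence relation in algebraic spaces whose projections are flat and locally of finite presentation. Then the fppf quotient $X=Z/\Gamma$ is an algebraic space, $Z\to X$ is an fppf cover, and $\Gamma=Z\times_XZ$.

**(F4)** [DG, II, §2 and III, §3]. If $H$ is a closed subgroup scheme of a group scheme $G$ of finite type over a field, then $G/H$ is a separated scheme of finite type. If $G$ is affine, there is a $G$-equivariant immersion $G/H\to\mathbb P(U)$ for some finite-dimensional representation $U$.

## 3. Simple rings and simple spaces

Let $\Lambda$ be the additive group functor on rings given by $\Lambda(B)=\operatorname{Nil}(B)^m$. An iterative derivation on $A$ defines an action of $\Lambda$ on $\operatorname{Spec}A$: for $x:A\to B$, put
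$$(\lambda\cdot x)(a)=\sum_i x(\theta^{(i)}a)\lambda^i.$$
Every action arises from a unique iterative derivation, as one sees by taking $B=A[t]/(t)^n$. Accordingly, an *ID-space* is an algebraic space with an action of $\Lambda$ on its functor of points. *ID-morphisms* are equivariant morphisms. Fibre products carry the diagonal action.

The action lifts uniquely along any étale morphism $U\to X$. Indeed, if $u\in U(B)$ lies over $x$, then $\lambda\cdot u$ is the unique lift of $\lambda\cdot x$ congruent to $u$ modulo the nilpotent ideal $(\lambda)$. By uniqueness, these lifts are functorial.

Call an étale morphism from an affine scheme a *chart*. Charts of ID-spaces are spectra of ID-rings, and closed ID-subspaces are given on charts by ID-ideals. Localisations and henselisations of ID-rings are again ID-rings.

For a field $k$, give $k[[t]]$ the iterative derivation $f(t)\mapsto f(t+u)\in k[[t]][[u]]$. A ring homomorphism $\varphi:A\to k$ from an ID-ring has a *Taylor map*
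$$\tau_\varphi:A\to k[[t]],\qquad a\mapsto\sum_i\varphi(\theta^{(i)}a)\,t^i.$$
This is an ID-homomorphism. Its kernel $\mathfrak p^\sharp$ is prime, and is the largest ID-ideal contained in $\mathfrak p=\ker\varphi$. It follows that:

* minimal primes are ID-ideals;
* simple rings are domains;
* a local ID-ring is simple if and only if the Taylor map of its residue map is injective.

By contracting and extending ideals, nonzero localisations of simple rings are simple, and an ID-domain whose local rings are all simple is simple.

**Lemma 3.1.**

(a) *If $A\to B$ is an injective local homomorphism of local ID-rings and $B$ is simple, then $A$ is simple.*

(b) *If $A$ is simple, every local ring $B$ of a filtered colimit of étale $A$-algebras is simple.*

(c) *If $A$ is simple, the constants of $\operatorname{Frac}A$ lie in $A$. The constants of $\operatorname{Frac}k[[t]]$ are $k$.*

(d) *Let $F$ be an ID-field with constants $C$, and let $D$ be a $C$-algebra with trivial iterative derivation. Every ID-ideal $J$ of $F\otimes_CD$ is generated by $J\cap D$.*

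*Proof.* (a) A nonzero ID-ideal inside $\mathfrak m_A$ would generate a nonzero ID-ideal inside $\mathfrak m_B$.

(b) The ring $B$ is reduced, and $B\otimes_A\operatorname{Frac}A$ has dimension zero. The prime $\mathfrak m_B^\sharp$ contracts to a proper ID-ideal of $A$, hence to $0$. It is therefore a minimal prime. Every minimal prime of $B$ is an ID-ideal and so lies in $\mathfrak m_B^\sharp$. Thus $\mathfrak m_B^\sharp$ is the only minimal prime, and it is zero.

(c) For a constant $c$, the ideal $\{a\in A:ac\in A\}$ is a nonzero ID-ideal, so it contains $1$. The Taylor map of $k[[t]]\to k$ is the identity. Hence $k[[t]]$ is simple with constants $k$.

(d) Replacing $D$ by $D/(J\cap D)$, assume $J\cap D=0$. Fix a $C$-basis $(d_j)$ of $D$. If $J\ne0$, take a nonzero element $\sum f_j\otimes d_j\in J$ with as few terms as possible, scaled so that one coefficient is $1$. Applying $\theta^{(i)}$ with $i\neq0$ gives a shorter element, which must vanish. So all $f_j$ lie in $C$, contradicting $J\cap D=0$. ∎

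**Lemma 3.2.** *A separated ID-space $X$ is simple if and only if it is irreducible and all local rings of all its charts are simple. In that case every chart is a finite disjoint union of spectra of simple rings.*

*Proof.* Suppose $X$ is simple, and let $(U_i)$ be a cover by spectra of simple rings. Their images are irreducible open sets covering the connected space $X$, so $X$ is irreducible. Given a point $u$ of a chart $U$, choose a point of some $U\times_XU_i$ above it. The local ring at that point is simple by Lemma 3.1(b). Hence $\mathcal O_{U,u}$ is simple by Lemma 3.1(a).

Conversely, assume the stated conditions. Then $X$ is reduced and irreducible. Being separated, it contains a dense affine open subscheme $X_0$. For a chart $U$, the preimage of $X_0$ is dense in $U$, affine, and étale over the integral scheme $X_0$. So $U$ has finitely many irreducible components. Its local rings are domains, so $U$ is a finite disjoint union of integral affine schemes. Their coordinate rings are simple because their local rings are. ∎

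For a simple space $X$, put $k(X)=k(X_0)$. The generic point $\operatorname{Spec}k(X)\to X$ is an affine flat ID-monomorphism. Its pullback to a chart $\operatorname{Spec}A$ with $A$ simple is $\operatorname{Spec}\operatorname{Frac}A$.

An ID-morphism between simple spaces is given on suitable charts by a homomorphism of simple rings, which is injective. It therefore induces an ID-embedding of function fields.

We will often use the following consequence of the torsion-freeness of flat modules.

**Density principle.** *If $Y$ is flat over a simple space $X$, then a closed subspace of $Y$ containing the generic fibre equals $Y$.*

In particular, two morphisms from a simple space to a separated space are equal if they agree at the generic point.

Finally, let $Y\to X$ be an ID-morphism from an affine scheme to a separated space. This morphism is affine. Its scheme-theoretic image is defined on charts by kernels of ID-homomorphisms, so it is a closed ID-subspace. Its formation commutes with flat base change.

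## 4. Proof of Theorem D

The idea is that $B$ is infinitesimally a constant family along the Taylor map of $A$, and that this one map detects flatness.

**Reduction to henselian $A$.** The henselisation $A^h$ is simple by Lemma 3.1(b). Let $B'$ be the localisation of $B\otimes_AA^h$ at the kernel of its natural map to the residue field of $B$. Then $A^h\to B'$ satisfies the hypotheses of part 1, and $B\to B'$ is faithfully flat. If $B'$ is flat over $A^h$, it is flat over $A$, and then so is $B$. We may therefore assume that $A$ is henselian.

**Flatness along the Taylor map.** Let $k$ be the residue field of $A$, let $V=k[[t]]$, and let $\tau:A\to V$ be the Taylor map. It is local and injective. Put
$$P=B\otimes_{A,\tau}V.$$
This ring is essentially of finite type over $V$, hence Noetherian.

For $n\ge1$, put $A_n=A[t]/(t)^n$, $B_n=B[t]/(t)^n$ and $V_n=V/(t)^n$. Extend $\theta$ to endomorphisms $\sigma_A$ of $A_n$ and $\sigma_B$ of $B_n$ fixing $t$. They induce the identity on the graded pieces of the finite $(t)$-adic filtrations, so they are automorphisms. Consider
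$$B_n=B\otimes_AA_n\ \xrightarrow{\ 1\otimes\sigma_A\ }\ B\otimes_{A,\theta}A_n\ \xrightarrow{\ b\otimes a\,\mapsto\,\theta(b)a\ }\ B_n.$$
The first map is bijective and the composite is $\sigma_B$. Hence the second map is an isomorphism of $A_n$-algebras. Base change along the coefficientwise reduction $A_n\to V_n$ gives an isomorphism of $V_n$-algebras
$$P/(t)^nP\ \cong\ (B/\mathfrak m_AB)\otimes_kV_n.$$
Thus $P/(t)^nP$ is free over $V_n$ for every $n$. By the local flatness criterion [Mat, Thm. 22.3], $P$ is flat over $V$ at every prime containing $(t)$.

**Conclusion.** Let $I$ be the ideal given by (F1). We have shown that $\tau(I)=0$, so $I=0$. Applying (F1) to the identity of $A$ shows that $B$ is flat over $A$. A flat local homomorphism is faithfully flat. This proves part 1.

For part 2, pass to charts $\operatorname{Spec}B\to\operatorname{Spec}A$ with $A$ simple and $B$ finitely generated over $A$. Part 1 gives flatness at every prime of $B$, and (F2) gives finite presentation. ∎

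## 5. Proof of Theorem C

Write $Z^n$ for the $n$-fold fibre product over $S$. The product of the generic points is a flat monomorphism
$$\operatorname{Spec}(E\otimes_K\cdots\otimes_KE)\to Z^n.$$
For a closed subspace $Y\subseteq Z^n$, let $Y^{\rm gen}$ denote its pullback along this morphism.

**Lemma 5.1.** *Let $Y,Y'\subseteq Z^n$ be closed ID-subspaces. If $Y^{\rm gen}\subseteq Y'^{\,\rm gen}$, then $Y\subseteq Y'$.*

*Proof.* Each projection $p_i:Y\to Z$ is an ID-morphism of finite type, so it is flat by Theorem D. Put $Y_0=Y$ and $Y_i=Y_{i-1}\times_{p_i,Z}\operatorname{Spec}E$. Each $Y_{i-1}$ is flat over $Y$, hence flat over $Z$ through $p_i$. Therefore the affine morphism $Y_i\to Y_{i-1}$ is schematically dominant. So is the composite $Y^{\rm gen}=Y_n\to Y$. It factors through the closed subspace $Y\cap Y'$, which must equal $Y$. ∎

**Step 1: quotients are intermediate spaces.** Let $\Gamma\subseteq Z^2$ be a closed ID-equivalence relation. By Theorem D, its projections are flat and locally of finite presentation. By (F3), $X=Z/\Gamma$ is an algebraic space and $Z\to X$ is an fppf cover.

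The diagonal of $X/S$ pulls back along the cover $Z^2\to X\times_SX$ to the closed immersion $\Gamma\to Z^2$. So $X$ is separated. Since $\Gamma$ is stable under $\Lambda$, the action descends to $X$, and both $Z\to X$ and $X\to\operatorname{Spec}S$ are ID-morphisms.

The space $X$ is irreducible because $Z$ is. Every local ring of a chart of $X$ has a flat local ID-homomorphism to a local ring of a chart of $Z$. It is therefore simple by Lemma 3.1(a). By Lemma 3.2, $X$ is simple.

By Theorem D, $Z$ is flat and locally of finite presentation over $S$. These properties are fppf local on the source, so $X$ has them too. Both $Z\to X$ and $X\to\operatorname{Spec}S$ are quasi-compact and separated, hence of finite presentation.

**Step 2: arbitrary intermediate spaces.** Let $\pi:Z\to X$ be an intermediate space. Since $Z$ is of finite type over $S$, the morphism $\pi$ is locally of finite type. By Theorem D it is flat and locally of finite presentation. Its image $X^\circ$ is therefore open, and $Z\to X^\circ$ is an fppf cover.

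As $X$ is separated, $\Gamma=Z\times_XZ$ is a closed ID-equivalence relation, and $X^\circ=Z/\Gamma$. With Step 1, this proves the first bijection and the last assertion of the theorem.

Since $\operatorname{Spec}k(X)\to X$ is a monomorphism, we also have
$$\Gamma^{\rm gen}=\operatorname{Spec}(E\otimes_{k(X)}E).\tag{1}$$
By Lemma 5.1, the subfield $k(X)\subseteq E$ determines $\Gamma$.

**Step 3: every intermediate ID-field occurs.** Let $L$ be an intermediate ID-field. Let $\Gamma$ be the scheme-theoretic image of $\operatorname{Spec}(E\otimes_LE)\to Z^2$. It is a closed ID-subspace. Since $\operatorname{Spec}(E\otimes_LE)$ is closed in $\operatorname{Spec}(E\otimes_KE)$, flat base change gives
$$\Gamma^{\rm gen}=\operatorname{Spec}(E\otimes_LE).$$

This is an equivalence relation on $\operatorname{Spec}E$. Hence each of the inclusions
$$\Delta_Z\subseteq\Gamma,\qquad \Gamma^{\rm op}\subseteq\Gamma,\qquad p_{12}^{-1}\Gamma\cap p_{23}^{-1}\Gamma\subseteq p_{13}^{-1}\Gamma$$
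holds after applying $(-)^{\rm gen}$. All terms are closed ID-subspaces of $Z^2$ or $Z^3$. By Lemma 5.1 the inclusions themselves hold, so $\Gamma$ is an equivalence relation.

Let $L'=k(Z/\Gamma)$. By (1), $E\otimes_LE$ and $E\otimes_{L'}E$ are the same quotient of $E\otimes_KE$. For any subfield $L\subseteq E$,
$$L=\{e\in E: e\otimes1=1\otimes e\text{ in }E\otimes_LE\}.\tag{2}$$
Thus $L=L'$. ∎

## 6. Proof of Theorem A

Now let $Z$ be Galois with group $G$. By Theorem D, $Z\to\operatorname{Spec}S$ is an fppf cover.

**Lemma 6.1.** *Let $P$ be a $C$-scheme of finite type with trivial iterative derivation. Every closed ID-subspace $Y\subseteq Z\times_CP$ equals $Z\times_CQ$ for a unique closed subscheme $Q\subseteq P$.*

*Proof.* Apply Lemma 3.1(d) over the affine open subsets of $P$. It shows that the generic fibre of $Y\to Z$ is $Q_E$ for a unique closed subscheme $Q$; the local pieces of $Q$ glue by uniqueness. Both $Y$ and $Z\times_CQ$ are flat over $Z$, the former by Theorem D. By the density principle, each equals their intersection. ∎

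The closed ID-subspaces of $Z^2\cong Z\times_CG$ are therefore the subspaces
$$\Gamma_Q=\{(z,zq):q\in Q\},\qquad Q\subseteq G\text{ closed}.$$
Reflexivity, symmetry and transitivity of $\Gamma_Q$ say respectively that $Q$ contains $1$, is closed under inverses, and is closed under products. Indeed, for a $C$-algebra $D$, these conditions on $Q(D)$ can be tested over the faithfully flat extension $D\otimes_CE$, where $Z$ has a point.

So the closed ID-equivalence relations are exactly the $\Gamma_H$ with $H$ a closed subgroup scheme. We have $Z/\Gamma_H=Z/H$, and the same test shows that $\operatorname{Gal}(Z/(Z/H))=H$.

By Theorem C, closed subgroup schemes correspond bijectively to surjective intermediate spaces and to intermediate ID-fields. By (1) and (2), $E^H$ consists of the rational functions whose two pullbacks to $\Gamma_H^{\rm gen}$ agree. So it is the usual field of invariants.

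Dividing the torsor isomorphism by $H$ gives an ID-isomorphism over $Z$:
$$Z\times_C(G/H)\ \xrightarrow{\ \sim\ }\ Z\times_S(Z/H),\qquad (z,gH)\mapsto(z,zgH).\tag{3}$$
Here $G/H$ has the trivial iterative derivation.

For part 1, it remains to show that $Z\to X$ is always surjective. We deduce this from part 2.

### Proof of part 2

Put $X=Z/H$ and $F=k(W)$. Injectivity follows from the density principle. For surjectivity, an ID-embedding $E^H\to F$ over $K$ gives an ID-morphism $f:\operatorname{Spec}F\to X$, which we must extend to $W$.

Let $Y\subseteq W\times_SX$ be the scheme-theoretic image of the graph of $f$. It is a closed ID-subspace of finite type over $W$. By Theorem D, $Y\to W$ is flat and locally of finite presentation.

*The morphism $Y\to W$ is an open immersion.* By flat base change, its generic fibre is the scheme-theoretic image of a rational point of the separated $F$-space $X_F$. So this fibre is $\operatorname{Spec}F$. The diagonal of $Y\times_WY$ is then a closed subspace containing the generic fibre. By the density principle it is all of $Y\times_WY$. Thus $Y\to W$ is a flat monomorphism locally of finite presentation, hence an open immersion.

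*The morphism $Y\to W$ is surjective.* Let $w\in W(k)$, with $k$ algebraically closed. Since $Z$ is surjective and of finite type over $S$, there is a point $z\in Z(k)$ over the same $k$-point of $\operatorname{Spec}S$.

Put $V=k[[t]]$ and $V'=\operatorname{Frac}V$. Lift $w$ and $z$ to charts with simple coordinate rings, and take their Taylor maps. We obtain ID-morphisms
$$\hat w:\operatorname{Spec}V\to W,\qquad \hat z:\operatorname{Spec}V\to Z,$$
both lying over the same Taylor map $S\to V$.

The Taylor map of a simple ring is injective. So $\hat w$ preserves generic points and induces an ID-embedding $F\to V'$. Composing with $f$ gives an ID-morphism $x:\operatorname{Spec}V'\to X$ over $S$.

Pulling (3) back along $\hat z$ gives an ID-isomorphism
$$\operatorname{Spec}V\times_SX\ \cong\ \operatorname{Spec}V\times_C(G/H).$$
Under it, $x$ corresponds to an ID-morphism $\operatorname{Spec}V'\to G/H$. This factors through an affine open subscheme $\operatorname{Spec}D$. All elements of $D$ are constant, so $D\to V'$ has image in $k\subseteq V$ by Lemma 3.1(c). Hence $x$ extends to an $S$-morphism $\hat x:\operatorname{Spec}V\to X$.

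The preimage of $Y$ under $(\hat w,\hat x)$ is a closed subscheme of $\operatorname{Spec}V$ containing the generic point. It is therefore all of $\operatorname{Spec}V$. Evaluating at the closed point shows that $w$ lifts to $Y$.

Thus $Y\cong W$, and the second projection is the required extension of $f$. ∎

### Proof of part 1

Let $X$ be any intermediate space. By Theorem C there are a closed subgroup scheme $H$ and an open ID-immersion $j:Z/H\to X$ compatible with the morphisms from $Z$. In particular $k(X)=E^H$.

Part 2 with $W=X$ gives a morphism $r:X\to Z/H$ inducing the identity of $E^H$. The morphisms $jr$ and $\mathrm{id}_X$ agree at the generic point. Since $X$ is separated, they are equal. So $j$ is surjective, hence an isomorphism. ∎

### Proof of part 3

The listed properties are stable under base change and descend along the faithfully flat quasi-compact morphisms $Z\to\operatorname{Spec}S$ and $Z\to\operatorname{Spec}C$. The first assertion therefore follows from (3).

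Suppose $G$ is affine, and choose an equivariant immersion $G/H\to\mathbb P(U)$ by (F4). Twisting $U$ by the torsor $Z$ gives a vector bundle $N$ on $\operatorname{Spec}S$. Twisting the immersion gives
$$Z/H=Z\times^G(G/H)\longrightarrow Z\times^G\mathbb P(U)=\mathbb P(N).$$
After base change to $Z$, this is the quasi-compact immersion $Z\times_C(G/H)\to Z\times_C\mathbb P(U)$. By descent it is a quasi-compact immersion. So $Z/H$ is a quasi-projective $S$-scheme. ∎

### Proof of part 4

If $H$ is normal, the action of $G$ descends to an ID-action of $G/H$ on $Z/H$. This action makes $Z/H$ a torsor by (3). The other conditions for being Galois are inherited from $Z$.

Conversely, suppose $X=Z/H$ is Galois with group $G'$. The composite
$$Z\times_CG\cong Z\times_SZ\longrightarrow X\times_SX\cong X\times_CG'\longrightarrow G'$$
is an ID-morphism. By Lemma 6.1 its graph is $Z\times_CQ$ for a closed subscheme $Q\subseteq G\times_CG'$. By descent, $Q\to G$ is an isomorphism. So $Q$ is the graph of a morphism $\varphi:G\to G'$, and
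$$\pi(zg)=\pi(z)\varphi(g).$$
Since $G'$ acts freely, $\varphi$ is a homomorphism with kernel $\operatorname{Gal}(Z/X)=H$. Hence $H$ is normal. ∎

## 7. Proof of Theorem B

**Part 1.** Let $T\subseteq R_{\mathfrak q}$ be an inverse-closed ID-subring containing $S$. Its non-units form the ideal $T\cap\mathfrak qR_{\mathfrak q}$. So $T$ is local and the inclusion is a local homomorphism. By Lemma 3.1(a), $T$ is simple.

The ring $R_{\mathfrak q}$ is essentially of finite type over $S$, hence over $T$. By Theorem D it is faithfully flat over $T$. If $a,b\in T$, $b\neq 0$ and $a/b\in R_{\mathfrak q}$, then $a\in bR_{\mathfrak q}\cap T=bT$. Therefore
$$T=R_{\mathfrak q}\cap\operatorname{Frac}T.\tag{4}$$
By Theorem A(1), $\operatorname{Frac}T=E^H$ for a unique $H$.

Conversely, let $H$ be given. By Theorem A(3), $Z/H$ is a scheme. Let $T$ be its local ring at the image of $\mathfrak q$. Then $T\to R_{\mathfrak q}$ is an injective local ID-homomorphism, so $T$ is inverse-closed. Its fraction field is $E^H$, and (4) gives $T=R_{\mathfrak q}\cap E^H$.

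This proves the bijection, which reverses inclusions because $H\mapsto E^H$ does. By Theorem C, $Z/H$ is of finite presentation over $S$. So $T$ is a localisation of a finitely presented $S$-algebra.

**Part 2.** If $T$ is a simple ID-ring between $S$ and $R$, then $\operatorname{Spec}T$ is an intermediate space. By Theorem A it equals $Z/H$ for a unique $H$, and $G/H$ is affine. Moreover $T=\mathcal O(Z/H)=R^H$.

Conversely, if $G/H$ is affine, then $Z/H$ is affine and equals $\operatorname{Spec}R^H$. The ring $R^H$ is simple by Lemma 3.2. ∎

## 8. Examples and sharpness

In these examples $m=1$.

**A subgroup invisible to global invariants.** Take the Airy equation $y''=xy$ over $S=\mathbb C[x]$. Its Picard–Vessiot ring is
$$R=S[y_1,y_2,y_1',y_2']/(y_1y_2'-y_2y_1'-1),$$
with group $\mathrm{SL}_2$. For the upper triangular subgroup $H$ one has $R^H=S$. Theorem A assigns to $H$ the scheme $\mathbb P^1_S$, with coordinate $u=y_1'/y_1$ and derivation $u'=x-u^2$. For $\mathfrak q=(x,\,y_1-1,\,y_1',\,y_2,\,y_2'-1)$, Theorem B assigns to $H$ the ring $\mathbb C[x,u]_{(x,u)}$.

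**A non-affine group.** Let $S=C$ have characteristic zero. An elliptic curve with a nonzero invariant vector field is simple, because the derivative of each uniformiser is a unit. It is Galois under its own translation action.

**Separatedness is necessary in Theorem A.** Let $S=C[x]$ with $\theta(x)=x+t$, and let $Z=\operatorname{Spec}S$, so that $G=1$. The line with doubled origin is an integral ID-scheme over $S$ whose nonempty affine open subschemes have simple coordinate rings. It receives an ID-morphism from $Z$ over $S$, but it is not isomorphic to $Z$.

**Surjectivity is not automatic in Theorem C.** With the same $S$, take $Z=\operatorname{Spec}C[x,x^{-1}]$ and $X=\operatorname{Spec}S$.

**Finiteness is necessary in Theorem D.** Let $A=\mathbb Q[x,y]_{(x,y)}$ with $x'=1$ and $y'=1+y$. Its Taylor map sends $x$ to $t$ and $y$ to $e^t-1$. This map is injective, so $A$ is simple. The ring $B=\operatorname{Frac}(A)\cap\mathbb Q[[t]]$ is a simple local ID-ring dominating $A$. It is not flat over $A$, since $y\in xB\cap A$ but $y\notin xA$.
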